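\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\tL}{\mathtt{L}}
\newcommand{\sPhi}{{}^{\star}\Phi}
\newcommand{\dl}{d_{\textnormal{lbd}}}
\newcommand{\du}{d_{\textnormal{ubd}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the 1\textsc{rsb} upper bound for $2$-coloring and \textsc{nae-sat}\\ on random regular hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

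\begin{document}
\maketitle

\begin{abstract}
Statistical physics predicts an explicit degree $d_\star(k)$ at which a random $d$-regular $k$-uniform hypergraph ceases to be $2$-colorable and a random $d$-regular $k$-\textsc{nae-sat} formula ceases to be satisfiable. Chang, Kolhe and Sohn (2023) proved that $d_\star(k)$ is well-defined, and is an upper bound for both thresholds, for every $k\geq 3$. Their argument rests on the one-step replica symmetry breaking (1\textsc{rsb}) bound for the free energy at positive temperature.

We give a short elementary proof of their theorem. We compare the effect of a random clause with that of a random one-variable constraint, and obtain a linear three-term inequality for the probability of satisfiability itself. Iterating it along lattice paths gives the 1\textsc{rsb} bound for both models at once, with no partition function, replica expansion or concentration inequality. That $d_\star(k)$ is well-defined follows from Rolle's theorem and the values of a few logarithms.
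\end{abstract}

\section{Introduction}

This paper concerns two random constraint satisfaction problems (\textsc{csp}s) on $n$ Boolean variables, in which each constraint involves $k\geq 3$ variables and each variable is involved in $d$ constraints. In \emph{hypergraph $2$-coloring}, a constraint asks that its $k$ variables are not all equal. In \emph{$k$-\textsc{nae-sat}} it asks the same of $k$ literals, each of which is a variable or its negation according to a fair coin. In both cases the underlying $d$-regular $k$-uniform hypergraph is uniformly random, $k$ and $d$ are fixed, and $n\to\infty$ with $k\mid nd$.

Counting solutions in expectation rules out satisfiability when $d$ exceeds
\[
d_1(k):=\frac{k\log 2}{-\log(1-2^{1-k})}\,.
\]
The one-step replica symmetry breaking (1\textsc{rsb}) cavity method places the transition at a smaller degree $d_\star(k)$ \cite{DRZ08}. Ding, Sly and Sun \cite{DSS16} confirmed this for \textsc{nae-sat} with $k$ large, and Chang, Kolhe and Sohn \cite{CKS23} proved the upper bound for both models and all $k\geq 3$. To state their result, put $I_k:=[\frac12-\frac1{2^k},\frac12]$ and
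\[
\dl(k):=\begin{cases}6.74 & k=3,\\ 16.7& k=4,\\ (2^{k-1}-2)k\log 2& k\geq 5,\end{cases}
\qquad\quad
\du(k):=\begin{cases}7.5& k=3,\\ 2^{k-1}k\log 2& k\geq 4.\end{cases}
\]

\begin{thm}[\cite{CKS23}]\label{thm:main}
Let $k\geq 3$. For each real $d\in[\dl(k),\du(k)]$, exactly one $x\equiv x(k,d)\in I_k$ satisfies
\begin{equation}\label{eq:BP}
d=1+\Big(\log\frac{1-2x}{1-x}\Big)\Big/\log\Big(\frac{1-2x^{k-1}}{1-x^{k-1}}\Big)\,.
\end{equation}
With this $x$, the function
\begin{equation}\label{eq:Phi}
\sPhi(d):=-\log(1-x)-d(1-k^{-1}-d^{-1})\log(1-2x^k)+(d-1)\log(1-x^{k-1})
\end{equation}
has a zero in $[\dl(k),\du(k)]$, and a largest one, denoted by $d_\star(k)$.

For every integer $d>d_\star(k)$, the probability that the random $d$-regular $k$-uniform hypergraph is $2$-colorable tends to zero as $n\to\infty$, and so does the probability that the random $d$-regular $k$-\textsc{nae-sat} instance is satisfiable.
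\end{thm}

Our contribution is a simpler proof of Theorem \ref{thm:main}. The only fact about random graphs that we quote is the usual transfer from the configuration model to uniformly random hypergraphs. The proof also shows that both probabilities are at most $\exp(n\,\sPhi(d)+O(\sqrt n))$, and that $d_\star(k)<d_1(k)$ for every $k\geq 3$.

\subsection{Related work}

The proof in \cite{CKS23} has three parts. The first softens the constraints and quotes the 1\textsc{rsb} interpolation bound of Sly, Sun and Zhang \cite[Theorem E.3]{SSZ22}, which descends from \cite{FL03,Gue03,PT04}. It then lowers the temperature and applies concentration of the free energy. The second part treats large $d$ by computing the first moment of the number of colorings with a local limit theorem. The third shows that the recursion behind \eqref{eq:BP} is a contraction and estimates $\sPhi$ at both ends of the interval, with separate arguments for $k=3$, $k=4$ and $k\geq 5$. Positive temperature interpolation also underlies the corresponding bounds for graph coloring \cite{ACG22} and, recently, for random $k$-\textsc{sat} with any $k\geq 3$ \cite{AV26}.

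Our argument is an interpolation too, and it borrows from the combinatorial forms of that method. Bayati, Gamarnik and Tetali \cite{BGT13} expressed the effect of a new constraint through frozen variables, and used this to compare probabilities of satisfiability at different system sizes; see \cite{Zak26} for a recent application to the non-regular versions of our two models. Achlioptas and Menchaca-M\'endez \cite{AM12} obtained unsatisfiability bounds by replacing clauses with one-variable constraints directly at zero temperature. For prescribed degrees, Salez \cite{Sal16} and Lelarge and Oulamara \cite{LO18} run the interpolation as a random walk on the numbers of constraints of each type, keeping some half-edges in reserve. We use the same device. The one-variable constraints below are the warnings of survey propagation \cite{MPZ02}.

The closest argument that we know is Vorobyev's bound for non-regular random $3$-\textsc{sat} \cite{Vor26}. He also trades clauses for random warnings, by iterating a three-term inequality with binomial weights. His inequality concerns the expected logarithm of an exponential moment of the minimum number of violated constraints. It is proved by a replica expansion, and is followed by a concentration estimate. Our observation is that in the regular models, where all warnings can be given the same law, no logarithm is needed: the probability of satisfiability already obeys such an inequality. This removes the soft constraints, the replicas and the concentration step. It also makes all terms nonnegative, so that walks which run out of half-edges can simply be discarded.

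\subsection{Proof methods}

Let $V$ be the set of $n$ variables. Give each variable $d$ half-edges, let $H$ be the set of all $N:=nd$ half-edges, and write $v(e)$ for the variable of $e\in H$. Put $m:=N/k$. To handle the two models together, we attach the literals to the half-edges in advance.

\begin{defn}\label{def:model}
Fix $\tL\in\{0,1\}^H$. Under an assignment $\sigma\in\{0,1\}^V$, the \textbf{value} of $e\in H$ is $\sigma_{v(e)}\oplus\tL_e$, where $\oplus$ is addition mod $2$. A \textbf{clause} is a $k$-tuple of distinct half-edges, and it is satisfied when their values are not all equal. The random instance $\GG_{\tL}$ is obtained by ordering $H$ uniformly at random and cutting the list into $m$ clauses.
\end{defn}

The choice $\tL\equiv 0$ gives the configuration model for $2$-coloring, and an independent uniformly random $\tL$ gives the one for \textsc{nae-sat}. Call the outcome simple if no clause repeats a variable and no two clauses have the same set of variables. For fixed $k$ and $d$, this event has probability bounded away from zero as $n\to\infty$, and conditionally on it the hypergraph is uniform among the $d$-regular $k$-uniform ones (see e.g.\ \cite{CFMR96}). The event does not involve $\tL$. Hence it is enough to bound the probability that $\GG_{\tL}$ is satisfiable, uniformly in $\tL$.

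For real $d\geq 1$ and $x\in[0,\frac12]$, define
\begin{equation}\label{eq:P}
\PP(d,x):=\log\Big(2(1-x^{k-1})^d-(1-2x^{k-1})^d\Big)-\frac{(k-1)d}{k}\log(1-2x^k)\,.
\end{equation}
The probabilistic part of the theorem is the following bound, proved in Section \ref{sec:2}. It does not require $x$ to solve \eqref{eq:BP}.

\begin{prop}\label{prop:bound}
Let $k\geq 3$ and $d\geq 1$ be integers. There is $C=C(k,d)$ such that for all large $n$, all $x\in[0,\frac12]$ and all $\tL\in\{0,1\}^H$,
\[
\P(\GG_{\tL}\textnormal{ is satisfiable})\leq\exp\big(n\PP(d,x)+C\sqrt n\big)\,.
\]
\end{prop}

The analytic part, proved in Section \ref{sec:3}, says that \eqref{eq:BP} singles out the best $x$ in $I_k$.

\begin{prop}\label{prop:bp}
Let $k\geq 3$. For every real $d\geq\dl(k)$, equation \eqref{eq:BP} has exactly one solution in $I_k$, and the resulting function \eqref{eq:Phi} satisfies
\begin{equation}\label{eq:min}
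\sPhi(d)=\min_{x\in I_k}\PP(d,x)\,.
\end{equation}
Moreover, $\sPhi(d_\circ)>0$ for some $d_\circ\geq\dl(k)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:bp}, $\sPhi$ is defined on $[\dl(k),\infty)$. It is continuous by \eqref{eq:min}, since $\PP$ is continuous and $I_k$ is compact. Taking $x=\frac12$ in \eqref{eq:min} gives
\[
\sPhi(d)\leq\PP(d,\tfrac12)<\log 2+\frac dk\log(1-2^{1-k})\,,
\]
so $\sPhi(d)<0$ whenever $d\geq d_1(k)$. As $\sPhi(d_\circ)>0$, the function $\sPhi$ has a largest zero $d_\star(k)$, this zero lies in $(d_\circ,d_1(k))$, and $\sPhi<0$ on $(d_\star(k),\infty)$. Also $d_1(k)<\du(k)$: for $k\geq 4$ because $-\log(1-t)>t$, and for $k=3$ because $4(3/4)^5<1$. Thus $d_\star(k)\in[\dl(k),\du(k)]$.

For an integer $d>d_\star(k)$, Proposition \ref{prop:bound} with a minimizing $x$ bounds the probability that $\GG_{\tL}$ is satisfiable by $\exp(n\,\sPhi(d)+C\sqrt n)\to 0$, uniformly in $\tL$. This covers both models.
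\end{proof}

\section{Satisfiability upper bound by trading warnings for clauses}\label{sec:2}

This section proves Proposition \ref{prop:bound}. Fix $\tL$ and $x\in[0,\frac12]$, and set
\[
q:=x^{k-1}\leq\tfrac14\,,\qquad z:=1-2x^k\geq\tfrac34\,.
\]
A \emph{warning} on a half-edge $e$ is a random constraint. With probability $q$ it forbids $e$ the value $0$, with probability $q$ it forbids $e$ the value $1$, and otherwise it is void.

For integers $a,b\geq 0$ with $ka+b\leq N$, let $\GG(a,b)$ consist of $a$ clauses and $b$ independent warnings, placed on a uniformly random sequence of $ka+b$ distinct half-edges. A void warning still occupies its half-edge. The remaining $N-ka-b$ half-edges are called \emph{free}. Define
\[
p(a,b):=\P\big(\GG(a,b)\textnormal{ is satisfiable}\big)\,,
\]
where the probability is over the positions as well as the contents of the warnings.

Adding to $\GG(a,b)$ a clause on $k$ distinct, uniformly chosen free half-edges produces a copy of $\GG(a+1,b)$. Adding a warning on a uniformly chosen free half-edge produces a copy of $\GG(a,b+1)$, and this warning is void with probability $1-2q\geq\frac12$. Therefore
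\begin{equation}\label{eq:trivial}
p(a+1,b)\leq p(a,b)\,,\qquad p(a,b)\leq 2\,p(a,b+1)\,.
\end{equation}
We want to bound $p(m,0)=\P(\GG_{\tL}\textnormal{ is satisfiable})$. At the other extreme, $\GG(0,N)$ consists of $n$ independent one-variable problems. Whatever the literals are, each of the $d$ warnings at $v$ excludes $\sigma_v=0$ with probability $q$, or else excludes $\sigma_v=1$ with probability $q$. By inclusion--exclusion,
\begin{equation}\label{eq:decoupled}
p(0,N)=\big(2(1-q)^d-(1-2q)^d\big)^n\,,\qquad\textnormal{that is,}\qquad z^{-(k-1)m}\,p(0,N)=e^{n\PP(d,x)}\,.
\end{equation}
The first lemma exchanges one warning for a fraction $1/k$ of a clause. The second is obtained by iterating the first.

\begin{lemma}\label{lem:step}
If $M:=N-ka-b\geq k$, then
\[
p(a,b+1)\geq\frac1k\,p(a+1,b)+\frac{k-1}{k}\Big(z-\frac{k}{2M}\Big)p(a,b)\,.
\]
\end{lemma}

\begin{lemma}\label{lem:paths}
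Let $1\leq\ell<m$ be an integer, and put $r:=m-\ell$ and $z_\ell:=z-\frac1{2\ell}>0$. Then
\[
p(0,kr)\geq N^{-2}\,z_\ell^{(k-1)r}\,p(r,0)\,.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:bound}]
Take $\ell=\lceil\sqrt n\,\rceil$, which is less than $m$ for large $n$. By \eqref{eq:trivial} and Lemma \ref{lem:paths},
\[
p(m,0)\leq p(r,0)\leq N^2z_\ell^{-(k-1)r}\,p(0,kr)\leq N^2\,2^{k\ell}\,z_\ell^{-(k-1)m}\,p(0,N)\,.
\]
Since $z\geq\frac34$, we have $z_\ell\geq z(1-\frac{2}{3\ell})\geq ze^{-2/\ell}$. By \eqref{eq:decoupled}, the right hand side is at most $N^2\,2^{k\ell}e^{2N/\ell}e^{n\PP(d,x)}$, and the factor in front of $e^{n\PP(d,x)}$ is $e^{O(\sqrt n)}$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:step}}

Condition on a satisfiable outcome of $\GG(a,b)$. For $s\in\{0,1\}$, say that a half-edge is \emph{frozen to $s$} if it has value $s$ in every solution. Let $f_s$ be the fraction of the $M$ free half-edges that are frozen to $s$.

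A new warning leaves no solution exactly when it forbids a value to which its half-edge is frozen. This has probability
\[
w=q(f_0+f_1)\,.
\]
A new clause certainly leaves no solution if its $k$ half-edges are all frozen to the same value. For $k$ free half-edges drawn with replacement this event has probability $f_0^k+f_1^k$, and a repetition has probability at most $\binom k2/M$. So the probability $c$ that the new clause leaves no solution satisfies
\[
c\geq f_0^k+f_1^k-\tbinom k2/M\,.
\]
The convex function $f\mapsto f^k$ lies above its tangent at $x$:
\begin{equation}\label{eq:tangent}
f^k\geq kx^{k-1}f-(k-1)x^k\qquad\textnormal{for }f\geq 0\,.
\end{equation}
Applying this to $f_0$ and $f_1$ gives $c\geq kw-2(k-1)x^k-\binom k2/M$, which is the same as
\[
k(1-w)\geq(1-c)+(k-1)\Big(z-\frac k{2M}\Big)\,.
\]
Multiply by the probability of the outcome and sum over all satisfiable outcomes of $\GG(a,b)$. An unsatisfiable instance remains so when a constraint is added. Hence $1-w$, $1-c$ and $1$ sum to $p(a,b+1)$, $p(a+1,b)$ and $p(a,b)$ respectively. \qed

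\subsection{Proof of Lemma \ref{lem:paths}}

Call $(a,b)$ \emph{admissible} if $ka+b\leq kr$. If $(a,b)$ is admissible and $b\geq 1$, then Lemma \ref{lem:step} applies at $(a,b-1)$ with $M>k\ell$, and gives
\begin{equation}\label{eq:recursion}
p(a,b)\geq\frac1k\,p(a+1,b-1)+\frac{k-1}{k}\,z_\ell\,p(a,b-1)\,.
\end{equation}
Start from $p(0,kr)$ and apply \eqref{eq:recursion} for $kr$ rounds. All terms are nonnegative, so we may drop a term as soon as its argument is not admissible, and at the end we may keep only the multiples of $p(r,0)$. This yields
\begin{equation}\label{eq:expanded}
p(0,kr)\geq W\,\Big(\frac1k\Big)^{r}\Big(\frac{k-1}{k}\Big)^{(k-1)r}z_\ell^{(k-1)r}\,p(r,0)\,,
\end{equation}
where $W$ counts the paths from $(0,kr)$ to $(r,0)$, with steps $(1,-1)$ and $(0,-1)$, that visit only admissible points.

The two steps change $ka+b$ by $k-1$ and $-1$. Thus $W$ is the number of arrangements of $r$ copies of $k-1$ and $(k-1)r$ copies of $-1$ in which no partial sum is positive. Each of the $\binom{kr}{r}$ arrangements has total sum zero, so one of its $kr$ cyclic shifts has this property: start just after a maximal partial sum (this is the cycle argument of \cite{DM47}). Hence $W\geq\binom{kr}{r}/(kr)$. Finally, $r$ is the most likely of the $kr+1$ values of a $\textnormal{Binom}(kr,1/k)$ variable, so
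\[
W\,\Big(\frac1k\Big)^{r}\Big(\frac{k-1}{k}\Big)^{(k-1)r}\geq\frac1{kr(kr+1)}\geq\frac1{N^2}\,.
\]
Together with \eqref{eq:expanded}, this proves the lemma. \qed

\section{Proof of Proposition \ref{prop:bp}}\label{sec:3}

Write $\eps:=2^{1-k}$, so that $I_k=[x_0,\frac12]$ with $x_0:=(1-\eps)/2$. For $x\in[0,\frac12)$, let
\[
g(x):=\log\frac{1-x}{1-2x}\,,\qquad h_d(x):=g(x)-(d-1)\,g(x^{k-1})\,.
\]
The function $g$ increases strictly from $0$ to $\infty$. The solutions of \eqref{eq:BP} in $I_k$ are exactly the zeros of $h_d$ in $[x_0,\frac12)$. Proposition \ref{prop:bp} is the combination of the next three lemmas.

\begin{lemma}\label{lem:unique}
For $d\geq\dl(k)$, the function $h_d$ has exactly one zero $x(k,d)$ in $[x_0,\frac12)$. On this interval, $h_d$ is negative to the left of the zero and positive to its right.
\end{lemma}

\begin{lemma}\label{lem:min}
For $d\geq\dl(k)$, the point $x(k,d)$ minimizes $\PP(d,\cdot)$ on $I_k$, and $\PP(d,x(k,d))=\sPhi(d)$.
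\end{lemma}

\begin{lemma}\label{lem:positive}
There is $d_\circ\geq\dl(k)$ with $\sPhi(d_\circ)>0$.
\end{lemma}

\subsection{Proof of Lemma \ref{lem:unique}}

We first check that $h_d(x_0)<0$. This quantity decreases with $d$, so we may take $d=\dl(k)$. With $y:=x_0^{k-1}$, the claim is
\[
(d-1)\,g(y)>g(x_0)=\log\big(2^{k-2}(1+\eps)\big)\,.
\]
For $k=3$ and $k=4$ it reads
\[
5.74\log\tfrac{55}{46}>1>\log\tfrac52\,,\qquad\qquad 15.7\log\tfrac{3753}{3410}>1.5045>\log\tfrac92\,.
\]
For $k\geq 5$ we have $\eps\leq\frac1{16}$ and $k(k+1)\eps\leq\frac{15}8$, so Bernoulli's inequality gives
\[
dy=(1-2\eps)(1-\eps)^{k-1}k\log 2\geq\big(k-\tfrac{15}8\big)\log 2>(k-2)\log 2+\eps>g(x_0)\,.
\]
In particular $dy>1$, that is, $d-1>d(1-y)$. Since $g(y)=-\log(1-\frac y{1-y})\geq\frac y{1-y}$, we get $(d-1)g(y)>dy>g(x_0)$, as claimed.

Now let $d\geq\dl(k)$ be arbitrary. As $g'(x)=\frac1{(1-x)(1-2x)}$, a point $x\in(0,\frac12)$ is a zero of $h_d'$ if and only if
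\[
R(x):=x^{2-k}\cdot\frac{1-x^{k-1}}{1-x}\cdot\frac{1-2x^{k-1}}{1-2x}=(k-1)(d-1)\,.
\]
Both fractions are power series with nonnegative coefficients: those of the first are $0$ or $1$, and the coefficient of $x^j$ in the second is $2^j$ or $2^j-2^{j-k+2}$. So $R$ is a nonnegative combination of integer powers of $x$, including $x^{2-k}$, and is therefore strictly convex on $(0,\frac12)$. Hence $h_d'$ has at most two zeros there. By Rolle's theorem, $h_d$ has at most three zeros in $[0,\frac12)$.

One zero is $0$. A second lies in $(0,x_0)$, because $h_d'(0)=1$ and $h_d(x_0)<0$. A third lies in $(x_0,\frac12)$, because $h_d(x)\to\infty$ as $x\uparrow\frac12$. There are no others, and the signs follow by continuity. \qed

\subsection{Proof of Lemma \ref{lem:min}}

For $x\in[x_0,\frac12)$, put
\[
q:=x^{k-1}\,,\qquad A:=(1-q)^{d-1}\,,\qquad B:=(1-2q)^{d-1}\,,\qquad\psi:=\frac{A-B}{2A-B}\in(0,\tfrac12)\,.
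\]
Then $g(\psi)=\log(A/B)=(d-1)g(q)$. So $h_d(x)=g(x)-g(\psi)$ has the sign of $x-\psi$. The argument of the first logarithm in \eqref{eq:P} is
\begin{equation}\label{eq:Q}
2(1-q)^d-(1-2q)^d=(2A-B)(1-2q\psi)=\frac{A\,(1-2q\psi)}{1-\psi}\,,
\end{equation}
and its derivative with respect to $q$ is $-2d(A-B)$. Consequently,
\[
\frac{\partial\PP}{\partial x}(d,x)=2d(k-1)x^{k-2}\Big(\frac{x}{1-2qx}-\frac{\psi}{1-2q\psi}\Big)\,.
\]
This also has the sign of $x-\psi$, and hence of $h_d(x)$. By Lemma \ref{lem:unique}, $\PP(d,\cdot)$ is minimized on $I_k$ at $x=x(k,d)$. At this point $\psi=x$, so \eqref{eq:Q} equals $(1-x^{k-1})^{d-1}(1-2x^k)/(1-x)$. Substituting this in \eqref{eq:P} gives \eqref{eq:Phi}. \qed

\subsection{Proof of Lemma \ref{lem:positive}}

For $k\geq 4$ we take $d_\circ=\dl(k)$ and use the lower bound \eqref{eq:lower} below, which also appears in \cite[Lemma 3.5]{CKS23}. With $x=x(k,d)$, rewrite \eqref{eq:Phi} as
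\[
\sPhi(d)=-\log(1-x)+\log\frac{1-2x^k}{1-x^{k-1}}+\frac dk\log\frac{(1-x^{k-1})^k}{(1-2x^k)^{k-1}}\,.
\]
The first term is at least $-\log(1-x_0)$, and the second is nonnegative because $2x\leq 1$. For the third, \eqref{eq:tangent} with $f=\frac12$ says that $(1-\eps)+(k-1)(1-2x^k)\leq k(1-x^{k-1})$. By the \textsc{am-gm} inequality, $(1-\eps)(1-2x^k)^{k-1}\leq(1-x^{k-1})^k$. Thus
\begin{equation}\label{eq:lower}
\sPhi(d)\geq\log\frac2{1+\eps}+\frac dk\log(1-\eps)\,.
\end{equation}
For $k=4$ and $d=16.7$, the right hand side is $\log\frac{16}9-4.175\log\frac87>0.575-0.558>0$. For $k\geq 5$ we have $d_\circ/k=(\eps^{-1}-2)\log 2$, and
\[
-(\eps^{-1}-2)\log(1-\eps)=1-\sum_{j\geq 1}\Big(\frac2j-\frac1{j+1}\Big)\eps^j\leq 1-\frac32\eps\,.
\]
So \eqref{eq:lower} and $\log(1+\eps)\leq\eps$ give $\sPhi(d_\circ)\geq(\frac32\log 2-1)\eps>0$.

For $k=3$, the constant $6.74$ is within $0.002$ of $d_\star(3)$, and a numerical evaluation is needed. We avoid solving \eqref{eq:BP} by choosing $x$ first. Let $x=\frac{46}{103}\in I_3$, and define $d_\circ:=1+g(x)/g(x^2)$. With errors below $10^{-7}$,
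\begin{gather*}
g(x)=\log\tfrac{57}{11}\approx 1.6451560\,,\qquad g(x^2)=\log\tfrac{8493}{6377}\approx 0.2865445\,,\\
\lambda_1:=-\log(1-x)\approx 0.5916777\,,\quad\lambda_2:=-\log(1-x^2)\approx 0.2224604\,,\quad\lambda_3:=-\log(1-2x^3)\approx 0.1962004\,.
\end{gather*}
The first line gives $6.7413<d_\circ<6.7414$. In particular $d_\circ\geq\dl(3)$, and $x=x(3,d_\circ)$ by Lemma \ref{lem:unique}. The second line then gives
\[
\sPhi(d_\circ)=(\lambda_1+\lambda_2-\lambda_3)-\big(\lambda_2-\tfrac23\lambda_3\big)d_\circ>0.617937-0.091661\cdot 6.7414>10^{-5}\,,
\]
which completes the proof. \qed

\begin{remark}
Although Theorem \ref{thm:main} does not require it, $d_\star(k)$ is the only zero of $\sPhi$ on $[\dl(k),\infty)$. Indeed, for fixed $x\in I_k$, the expression \eqref{eq:P} is a linear function of $d$ plus $\log(2-t^d)$, where $t=e^{-g(x^{k-1})}\in(0,1)$. It is therefore strictly concave in $d\geq 0$ and vanishes at $d=0$. So $\PP(d,x)/d$ is strictly decreasing in $d$, and by \eqref{eq:min} the same holds for $\sPhi(d)/d$.
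\end{remark}

\end{document}
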